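# Exact High-Density Dynamics of the Rydberg Central Spin Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quench dynamics of the Rydberg central spin model at high density $\rho$, with rigorous error bounds. In this model a Rydberg electron exchanges spin with a condensate of mobile bosons. Variational calculations predicted long-lived spin oscillations with a frequency proportional to $\sqrt\rho$, and a renormalization of the molecular frequency that vanishes more slowly than $1/\rho$. We show that the fast oscillation has a frequency linear in $\rho$ and collapses within a time of order $\rho^{-1/2}$. What persists is an oscillation of amplitude $1/\rho$ at the molecular frequencies. These frequencies are shifted by $\kappa/\rho$, and we obtain $\kappa$ from a nonlinear equation that remains valid up to times of order $\rho$. A square-root law does hold at magnetic resonance. The atomic motion can also sweep the electron through this resonance and flip it with a probability independent of density. Finally, we give a frequency sum rule that is exact at every density.

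---

A Rydberg electron in a Bose gas joins two problems that are solvable separately. *The Rydberg polaron* has mobile atoms and a frozen spin. Its Hamiltonian is quadratic, and its molecular lines merge into a Gaussian at high density [1,2]. *The central spin model* has a dynamical spin and immobile atoms. For a polarized bath of $N$ spins, it has a precession frequency of order $N$ and a depolarization of order $1/N$ [3,4].

Ashida *et al.* combined the two in the Rydberg Central Spin Model (RCSM) and studied it with a Gaussian variational state [5,6]. They found a long-lived spin oscillation whose frequency scales as $\sqrt\rho$. They also found a spacing of absorption peaks that approaches its two-body value more slowly than $1/\rho$. That method gives no error estimate, and to our knowledge no controlled solution has appeared since. Rigorous large-bath limits are known for localized spins with rescaled couplings [7] and for a spinless impurity [8]. A Rabi-driven impurity in an ideal condensate was recently treated in a mean-field approximation [9].

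In this Letter we determine the high-density dynamics of the RCSM in infinite volume, for any finite atomic mass and without rescaling the coupling. We confirm that the spin stays polarized and that orbital motion sustains its oscillation. The density laws, however, differ from the variational ones. We also find a spin flip driven by the atomic motion, which has no counterpart for immobile atoms. The proofs are given in the Appendices.

*Rydberg Central Spin Model.—* Let $a$ and $c$ be the fields of $\Downarrow$ and $\Uparrow$ atoms, and set $\hbar=1$. From the triplet and singlet potentials we form
$$V=\tfrac12(V_{\rm T}+V_{\rm S}),\qquad v=\tfrac12(V_{\rm T}-V_{\rm S}),\qquad h=K+V,\qquad K=-\nabla^2/2m .$$
The initial state is $\Psi_0=|\!\uparrow\rangle_e|{\rm BEC}_\Downarrow\rangle$. Since the total $S^z$ is conserved, the state is always a pair $(F,G)$. In $F$ the electron is up and no atom is $\Uparrow$. In $G$ the electron is down and one atom is $\Uparrow$. Up to the constant $h_z/2$, the Hamiltonian of Refs. [5,6] is
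$$H=\begin{pmatrix}H_V&B^\dagger\\ B&H_V+D\end{pmatrix},\tag{1}$$
$$H_V=\int(a^\dagger ha+c^\dagger hc),\qquad D=\int v\,a^\dagger a-h_z,\qquad B=\lambda\int v\,c^\dagger a .$$
Isotropic exchange has $\lambda=1$, and the alkaline-earth setup of Ref. [5] has $\lambda=\sqrt2$.

We work directly in the thermodynamic limit. Thus $a=\sqrt\rho+b$, and $\Psi_0=(\Omega,0)$, where $\Omega$ is the vacuum of $b$ and $c$. The potentials and the mass are fixed and set the units. We write $\eta=h_z/\rho$, and $P(t)=[1-m_z(t)]/2$ for the spin-flip probability. Throughout we assume:

**(A)** $V$ and $v$ are real radial Schwartz functions. The function $v$ has one sign and vanishes only on a null set. Neither $h$ nor $h+v$ has an eigenvalue or a resonance at zero energy.

Fermi pseudopotentials proportional to $|\Psi_e|^2$ have these properties generically, once the cusp inside the ionic core is smoothed.

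Let $\psi_j$ be the real normalized radial bound states of $h$, with energies $E_j$, and let $c_j=\int\psi_j$. Let $\varphi_\infty$ be the zero-energy solution that tends to 1 at infinity. For the longest times we also need a generic condition:

**(B)** The $E_j$ are linearly independent over the rationals, and every $c_j\neq0$.

*Expansion with the spin eliminated.—* For a condensate wavefunction $u$, define
$$\mu_k[u]=\int v^k|u|^2,\qquad \delta=\mu_1-\eta,\qquad p=\frac{\lambda^2\mu_2}{\delta^2},\qquad \mathcal E=-\frac{\lambda^2\mu_2}{\delta}.\tag{2}$$
A bar denotes the value at $u=1$, so that $\bar\mu_k=\int v^k$. The spin sees a longitudinal field $\rho\delta$ and a transverse coupling $\lambda\sqrt{\rho\mu_2}$. If it follows the atoms adiabatically, it acquires a flipped admixture $p/\rho$ and an energy shift $\mathcal E$.

To leading order, the condensate evolves as
$$\varphi_t=e^{-iht}1\quad\text{(electron up)},\qquad \chi_t=e^{-i(h+v)t}1\quad\text{(electron down)}.$$
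We call $\eta$ *off-resonant* if $\delta[\varphi_t]$ and $\delta[\chi_t]$ stay bounded away from zero for all $t\ge0$. These values form an open set containing $\eta=0$ (Appendix B). Zero field and every fixed $h_z$ are therefore covered.

The energy shift acts back on the atoms through the equation
$$i\partial_tu=hu+\rho^{-1}W[u]u,\qquad W=\lambda^2\Big(\frac{\mu_2v}{\delta^2}-\frac{v^2}{\delta}\Big),\qquad u_0=1.\tag{3}$$
To justify this picture we combine the coherent-state expansion of Hepp [10] with a superadiabatic construction in the spirit of Ref. [11]. The flipped amplitude is only of size $\rho^{-1/2}$ and must be followed for times of order $\rho$. For this reason we carry the construction to fifth order.

*Results.—* All error terms are uniform in $t$ on the stated intervals and locally uniform in $\eta$. We begin with the molecular frequencies. Define
$$\mathcal E_{\rm av}(I)=\int\prod_j\frac{d\theta_j}{2\pi}\;\mathcal E\Big[\varphi_\infty+\sum_j\sqrt{I_j}\,e^{i\theta_j}\psi_j\Big],\qquad \kappa_j=\frac{\partial\mathcal E_{\rm av}}{\partial I_j}\Big|_{I=(c_1^2,c_2^2,\dots)} .\tag{4}$$
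Let $\Pi$ be the spectral projection of $H$ on the main absorption line, $|H-\rho\int V|<\rho|\bar\delta|/2$.

**Theorem 1.** *Assume (B), let $\eta$ be off-resonant, and fix $T>0$. As $\rho\to\infty$, the following hold for $0\le t\le T\rho$.*

*(i) Equation (3) has a solution, and*
$$\Big\|u_t-\varphi_\infty-\sum_jc_je^{-i(E_j+\kappa_j/\rho)t}\psi_j\Big\|_\infty\le C(1+t)^{-1/2}+o(1).\tag{5}$$

*(ii) Up to $O(\rho^{-1/2})$ in norm, $e^{-iHt}\Psi_0$ has the electron up and the atoms in the condensate $\sqrt\rho\,u_t$, with a bounded mean number of excitations.*

*(iii) The absorption weight outside the main line is $\|(1-\Pi)\Psi_0\|^2=\bar p/\rho+O(\rho^{-3/2})$.*

Spin exchange thus shifts each molecular frequency by $\kappa_j/\rho$. The time range is long enough for this shift to accumulate a phase of order one.

For a single bound state, write $\delta=\beta_1+\gamma_1\cos\theta$ and $\mu_2=\beta_2+\gamma_2\cos\theta$. The coefficients are
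$$\beta_1=\int v(\varphi_\infty^2+I\psi^2)-\eta,\qquad \beta_2=\int v^2(\varphi_\infty^2+I\psi^2),\qquad \gamma_k=2\sqrt I\int v^k\varphi_\infty\psi .$$
For $\gamma_1\ne0$, the angular integral gives
$$\mathcal E_{\rm av}=-\lambda^2\left[\frac{\gamma_2}{\gamma_1}+\Big(\beta_2-\frac{\beta_1\gamma_2}{\gamma_1}\Big)\frac{\operatorname{sgn}\beta_1}{\sqrt{\beta_1^2-\gamma_1^2}}\right].\tag{6}$$

Reference [5] inferred the molecular frequency from the spacing of resolved absorption peaks. Those peaks merge at high density [1,2], so Theorem 1 follows the frequency in the time domain instead.

We turn to the central spin. Let $d(t)=\|\varphi_t-\chi_t\|_2$.

**Theorem 2.** *Let $\eta$ be off-resonant.*

*(i) There is a $t_0>0$, independent of $\rho$, such that for $0\le t\le\sqrt\rho$*
$$\rho P(t)=p[\varphi_t]+\bar p-2\bar p\;e^{-\rho\bar\mu_2t^2/2}\cos\big[(\rho\bar\mu_1-h_z)t\big]+r(t),\tag{7}$$
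$$|r(t)|\le C(1+t)\rho^{-1/2}+C\,\mathbf 1_{t>t_0}\,e^{-\rho d(t)^2/2}.$$

*(ii) Assume also (B), and let $0\le t\le T\rho$. Then $P(t)=O(1/\rho)$. If the initial state is instead the normalized main-line state $\Pi\Psi_0$, then*
$$\rho P(t)=p[u_t]+O(\rho^{-1/2}).\tag{8}$$

The last term of $r$ matters only if $\varphi_t$ and $\chi_t$ happen to coincide everywhere in space at some later time. Such coincidences are isolated, and each affects a time window of width of order $\rho^{-1/2}$. There are at most finitely many if $V$ and $V+v$ have different scattering lengths (Appendix B).

Equation (7) contains two different oscillations. The fast one has frequency $|\rho\bar\mu_1-h_z|$ and collapses in a time $(\rho\bar\mu_2)^{-1/2}$. Neither scale depends on the mass, so orbital motion does not protect it. The collapse occurs because the two spin branches drive the condensate apart, as happens to the field in the Jaynes–Cummings model [12].

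The slow oscillation is $p[\varphi_t]$. At late times it is quasiperiodic in the $E_j$, so its frequencies do not depend on density at leading order. Equation (8) shows that it survives to times of order $\rho$, with the shifted frequencies of Eq. (5). For frozen atoms $|\varphi_t|=1$, and it disappears.

Under (B), the slow oscillation has nonzero amplitude as soon as $\int v\varphi_\infty\psi_j\neq0$ for one $j$. Indeed, $\delta^2$ then has degree two in $e^{i\theta_j}$, while $\mu_2$ has degree at most one, so their ratio is not constant.

The next statement requires no limit. Define $\omega_0^2=-m_z''''(0)/m_z''(0)$. For a single harmonic, $\omega_0$ is its frequency.

**Proposition.** *For every $\rho$ and $h_z$, with $\Delta=\rho\bar\mu_1-h_z$,*
$$\omega_0^2=\Delta^2+(1+4\lambda^2)\rho\bar\mu_2+\frac{2\Delta\langle v,Kv\rangle+\|Kv\|^2+4\langle v^2,KV\rangle+4\lambda^2\bar\mu_4}{\bar\mu_2}.\tag{9}$$

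Hence $\omega_0^2$ is exactly a quadratic polynomial in $\rho$. At zero field its first two terms are proportional to $n^2+(1+4\lambda^2)n$, where $n=\rho\bar\mu_1^2/\bar\mu_2$ is the effective number of coupled atoms. The linear term is the larger one for $n<1+4\lambda^2$. At $10^{12}\,{\rm cm}^{-3}$, a typical density in Ref. [5], the Rb($87s$) orbit holds about two atoms. This suggests, but does not prove, that the reported square-root law reflects this few-atom crossover.

Finally, we consider fields that cancel the longitudinal field of the atoms.

**Theorem 3.** *(i) Let $h_z=\rho\bar\mu_1-x\sqrt\rho$, with $x$ fixed. For every fixed $s$,*
$$\lim_{\rho\to\infty}P(s/\sqrt\rho)=\mathbb E\Big[\frac{4\lambda^2\bar\mu_2}{\nu^2}\sin^2\frac{\nu s}{2}\Big],\qquad \nu^2=(x+X)^2+4\lambda^2\bar\mu_2,\tag{10}$$
*where $X$ is a centered Gaussian variable of variance $\bar\mu_2$.*

*(ii) Fix $\eta$. Suppose that $\delta[\varphi_t]$ first vanishes at $t_*>0$, with slope $\alpha\ne0$. Let $t_{**}$ be the first later time at which $\delta[\varphi_t]$ or $\delta[e^{-i(h+v)(t-t_*)}\varphi_{t_*}]$ vanishes. Then $P(t)\to0$ for $t<t_*$, and*
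$$\lim_{\rho\to\infty}P(t)=1-\exp\Big(-\frac{2\pi\lambda^2\mu_2[\varphi_{t_*}]}{|\alpha|}\Big),\qquad t_*<t<t_{**}.\tag{11}$$

Equation (10) is a true square-root law. By stationary phase, it oscillates at the frequency $2\lambda\sqrt{\rho\bar\mu_2}$ with an $s^{-1/2}$ envelope, as does a driven spin in a static nuclear field [13].

Equation (11) is a Landau–Zener transition in a constant external field. Transitions driven by a fluctuating bath field were discussed in Ref. [14]. Here the sweep is deterministic and comes from the atoms moving in the Rydberg potential. The squared coupling and the sweep rate are both proportional to $\rho$, so the density cancels.

Such crossings do occur for Fermi pseudopotentials with $V\neq0$. At $t=0$ we have $\partial_t^2\mu_1[\varphi_t]=-m^{-1}\int\nabla v\cdot\nabla V\neq0$, so $\mu_1[\varphi_t]$ sweeps an interval. By Sard's theorem, $\alpha\ne0$ for almost every $\eta$ in that interval.

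*Discussions.—* All coefficients above follow from one-body problems. They provide benchmarks for variational methods, in both the isotropic and the anisotropic model. The most accessible prediction may be Eq. (11), since its signal does not shrink as the density grows.

The theorems are asymptotic, and we have not evaluated their constants for a particular atom. They therefore do not test the numerical values of Ref. [5] at few-atom densities, where only Eq. (9) applies. We do not treat repeated or tangential crossings, or times much longer than $\rho$. As in Ref. [5], interactions between bath atoms and the Rydberg lifetime are left out.

## Appendix A: Moving frames

Put $\varepsilon=\rho^{-1/2}$ and $\Phi(f)=b^\dagger(f)+b(f)$, and let $d\Gamma$ denote second quantization. Let $H_0=d\Gamma(h)$ act on both $b$ and $c$, so that $H_V=H_0+\varepsilon^{-1}\Phi(V)+\rho\int V$.

The operator $H$ is a self-adjoint part that conserves the excitation number $N$, plus terms that change $N$ by one and are bounded by $C\sqrt{N+1}$. It is therefore essentially self-adjoint on finite-particle vectors.

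Let $A=h+{\rm const}\ge1$, $\mathcal N=1+d\Gamma(A)$ and $\|\Psi\|_n=\|\mathcal N^n\Psi\|$. All trial states below have finite norms $\|\cdot\|_n$.

We call an operator *tame* if it is a finite sum of products of the following factors:

- scalars;
- creation or annihilation operators of functions in $H^\infty=\bigcap_nH^n$;
- one-body operators given by differential operators with bounded smooth coefficients.

These data and all their time derivatives must be bounded uniformly in $t$ and $\varepsilon$. The class is closed under products, adjoints, $\partial_t$ and $[H_0,\cdot\,]$.

A tame operator $Z$ satisfies $\|Z\Psi\|_n\le C_n\|\Psi\|_{n+l}$ for some $l$. To see this, expand $\mathcal N^n$ binomially in $A$ acting on the affected particle. Then use that $A^jXA^{-j-k}$ is bounded when $X$ has order at most $2k$. For operators, $O(\varepsilon^k)$ means $\varepsilon^k$ times a tame operator.

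Conjugation by the Weyl operator $U[u]=\exp[\varepsilon^{-1}(b^\dagger(u-1)-b(u-1))]$ replaces $a$ by $\varepsilon^{-1}u+b$. In this frame,
$$D=\varepsilon^{-2}\delta+\varepsilon^{-1}\Phi+Q,\qquad B=\varepsilon^{-1}B_0+B_1,\tag{A1}$$
where
$$\delta=\delta[u],\quad f=vu,\quad \Phi=\Phi(f),\quad Q=\int vb^\dagger b,\quad B_0=\lambda c^\dagger(f),\quad B_1=\lambda\int vc^\dagger b .$$

Now let $u$ depend on time, and absorb scalar terms in a phase $\vartheta(t)$. The generator in the moving frame is
$$\begin{pmatrix}J&B^\dagger\\B&J+D\end{pmatrix},\qquad J=H_0-\varepsilon\Phi(w),\qquad\text{if } i\dot u=hu+\varepsilon^2w,\tag{A2}$$
$$\begin{pmatrix}H_0'-D&B^\dagger\\B&H_0'\end{pmatrix},\qquad H_0'=H_0+Q,\qquad\text{if } i\dot u=(h+v)u.\tag{A3}$$
The *residual* of a trial state is the result of applying $i\partial_t$ minus the generator. By Duhamel's formula, the distance from an exact solution grows by at most the time integral of the norm of the residual.

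## Appendix B: One-body estimates

Let $P_c$ be the projection on the continuous spectrum of $h$. Under (A), $\|e^{-iht}P_c\|_{L^1\to L^\infty}\le C|t|^{-3/2}$ [15]. Together with $H^2\subset L^\infty$, this gives
$$\|e^{-iht}P_cq\|_\infty\le C(1+t)^{-3/2}(\|q\|_{L^1}+\|q\|_{H^2}).\tag{B1}$$
We have $\varphi_t=1-i\int_0^te^{-ihs}V\,ds$ and $\langle\psi_j,V\rangle=E_jc_j$. Hence
$$\varphi_t=\varphi_\infty+\sum_jc_je^{-iE_jt}\psi_j+O((1+t)^{-1/2})\quad\text{in }L^\infty .\tag{B2}$$
Moreover, $h\varphi_t=e^{-iht}V$ is bounded in every $H^n$. By elliptic regularity, all derivatives of $\varphi_t$ are bounded. The same statements hold for $\chi_t$.

By (B2), the closure of $\{\varphi_t\}$ is compact in $L^\infty$, and each of its elements tends to 1 at infinity. Since $v$ has one sign and is nonzero almost everywhere, $|\mu_1|$ has a positive minimum on this set. The same holds for $\chi_t$. The off-resonant set is therefore open and contains $\eta=0$.

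At a zero of $d$, we have $\partial_t(\varphi_t-\chi_t)=iv\varphi_t\neq0$, so $d$ vanishes linearly. If the scattering lengths differ, $\varphi_\infty-\chi_\infty$ has a $1/r$ tail and is not in $L^2$. Applying (B2) on large balls then gives $d(t)\to\infty$, so $d$ has finitely many zeros.

**The nonlinear flow.** Choose a bounded $L^\infty$ neighborhood $\mathcal O$ of the closure of $\{\varphi_t\}$ on which $|\delta|$ is bounded below. On $\mathcal O$, the potential $W[u]$ is uniformly Schwartz and $w=W[u]u$ is Lipschitz in $u$. We solve
$$u_t-\varphi_t=-i\varepsilon^2\int_0^te^{-ih(t-s)}w_s\,ds\tag{B3}$$
by contraction in $H^n$. Since $\|w\|_{H^n}\le C_n(1+\|u-\varphi\|_{H^n})$, Gronwall's inequality gives
$$\|u_t-\varphi_t\|_{H^n}\le C_n\varepsilon^2t,\tag{B4}$$
as long as $u\in\mathcal O$ and $t\le T\varepsilon^{-2}$. By Eq. (3), $f$, $w$ and all their time derivatives are then bounded in every $H^n$. Equation (B4) already shows that $u$ stays in $\mathcal O$ for $t\le\varepsilon^{-1}$, without assumption (B).

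**Proof of Theorem 1(i).** Set $z_j=c_je^{-iE_jt}+\langle\psi_j,u_t-\varphi_t\rangle$. Equations (B1)–(B3) give
$$u_t=\varphi_\infty+\sum_jz_j\psi_j+O\big((1+t)^{-1/2}+\varepsilon^2\big)\quad\text{in }L^\infty .\tag{B5}$$
By (B), the torus $|z_j|=|c_j|$ lies in the closure of $\{\varphi_t\}$. While $u\in\mathcal O$ and $z$ is near this torus, the variables $y_j=e^{iE_jt}z_j$ obey
$$i\dot y_j=\varepsilon^2e^{iE_jt}\,\frac{\partial}{\partial z_j^*}\,\mathcal E\Big[\varphi_\infty+\sum_kz_k\psi_k\Big]+O\big(\varepsilon^2(1+t)^{-1/2}+\varepsilon^4\big).$$
The error integrates to $O(\varepsilon)$. By Gronwall's inequality, it changes $y$ by $O(\varepsilon)$.

We now use the averaging theorem [16]. Let $\dot y=\varepsilon^2X(y,t)$, where $X$ is bounded, Lipschitz in $y$, and has a time average uniformly in $y$. Then $y$ stays within $o(1)$ of the averaged solution for $t\le T\varepsilon^{-2}$, provided the latter stays inside the domain.

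By (B), the time average equals the average over the angles $\theta_j$. The averaged equation is thus $i\dot y_j=\varepsilon^2y_j\,\partial\mathcal E_{\rm av}/\partial I_j$, with $I_j=|y_j|^2$. Its solution is $y_j=c_je^{-i\kappa_j\varepsilon^2t}$, which stays on the torus. With (B5), this gives Eq. (5).

It remains to check that $u$ cannot leave $\mathcal O$. For $t$ beyond a large fixed time, this follows from Eq. (5). Before that time it follows from (B4). ∎

## Appendix C: The spin-up branch

**Lemma 1.** *Let $u_t\in\mathcal O$ solve Eq. (3) on $[0,\tau]$, with $\tau\le T\varepsilon^{-2}$. There are an operator $R(t)=-\varepsilon B_0/\delta+O(\varepsilon^2)$ and vectors $F_t$ with $\|F_t\|_n\le C_n$ such that*
$$e^{-iHt}(\Omega,R(0)\Omega)=e^{i\vartheta}U[u_t]\,(F_t,R(t)F_t)+O(\varepsilon^4t).\tag{C1}$$
*Moreover, $F_t=e^{-i\int_0^t\mathcal E}\,\Omega+O(\varepsilon^2t)$.*

*Proof.* The pair $(F,RF)$ solves the equation generated by (A2) if
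$$i\dot F=(J+B^\dagger R)F,\qquad DR+B=i\dot R-[J,R]+RB^\dagger R.\tag{C2}$$
Take $R=\sum_{k=1}^5\varepsilon^kR_k$, with
$$R_1=-B_0/\delta,\qquad R_2=-B_1/\delta+\Phi B_0/\delta^2 .$$
For $k=3,4,5$, and with $R_0=0$, set
$$\delta R_k=-\Phi R_{k-1}-QR_{k-2}+i\dot R_{k-2}-[H_0,R_{k-2}]+[\Phi(w),R_{k-3}]+\sum_{i+j=k-1}R_iB_0^\dagger R_j+\sum_{i+j=k-2}R_iB_1^\dagger R_j .$$
The right side contains only earlier terms, so each $R_k$ is tame. The second equation of (C2) then holds up to $O(\varepsilon^4)$.

Write $B^\dagger R=\sum_{k=0}^3\varepsilon^kM_k+O(\varepsilon^4)$, where $M_k=B_0^\dagger R_{k+1}+B_1^\dagger R_k$. On states without $\Uparrow$ atoms,
$$M_0=\mathcal E,\qquad M_1=\lambda^2\Big[\frac{\mu_2\Phi}{\delta^2}-\frac{\Phi(vf)}{\delta}\Big]=\Phi(w),$$
$$M_2=\lambda^2\Big[\frac{b^\dagger(vf)\Phi+\Phi\, b(vf)}{\delta^2}-\frac{\mu_2\Phi^2}{\delta^3}\Big]+\int Wb^\dagger b+\zeta(t).$$
Here $\zeta$ is a bounded complex scalar. It comes from the terms $i\dot R_1$, $[H_0,R_1]$ and $R_1B_0^\dagger R_1$ in $R_3$, each of which is a single $c^\dagger$ operator. The term $\varepsilon M_1$ cancels the linear term of $J$, which is the reason for choosing Eq. (3). Therefore
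$$J+B^\dagger R=H_0+\mathcal E+\varepsilon^2M_2+\varepsilon^3M_3+O(\varepsilon^4).$$

Let $Y(t,s)$ be the propagator of the quadratic operator $H_0+\mathcal E+\varepsilon^2M_2$, which is symmetric apart from $\zeta$. We have
$$[\mathcal N^n,M_2]=\sum_{j\ge1}\binom nj\,{\rm ad}_{\mathcal N}^j(M_2)\,\mathcal N^{n-j}.$$
The terms of $M_2$ that are products of two field operators keep their form under ${\rm ad}_{\mathcal N}$ and are bounded by $C\mathcal N$. The term $d\Gamma(W)$ becomes $d\Gamma(X)$, with $X$ of order at most $j$. Since $XA^{-j}$ and $A^{-j/2}XA^{-j/2}$ are bounded, expanding the square gives $\|d\Gamma(X)\Psi\|\le C\|\mathcal N^j\Psi\|$.

Hence $\|[\mathcal N^n,M_2]\Psi\|\le C_n\|\Psi\|_n$. As $\mathcal N$ commutes with $H_0$, Gronwall's inequality gives
$$\|Y(t,s)\Psi\|_n\le e^{C_n\varepsilon^2|t-s|}\|\Psi\|_n .$$

Now set $F=F^{(0)}+\varepsilon F^{(1)}$, with
$$F^{(0)}_t=Y(t,0)\Omega,\qquad F^{(1)}_t=-i\varepsilon^2\int_0^tY(t,s)M_3F_s^{(0)}\,ds .$$
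Both vectors are bounded in every norm, because $\varepsilon^2t\le T$. The first equation of (C2) holds up to $O(\varepsilon^4)$. The residual of $(F,RF)$ is thus $O(\varepsilon^4)$, which proves (C1). The last claim follows from $H_0\Omega=0$ and Duhamel's formula. ∎

**Proof of Theorems 1(ii), 1(iii) and 2(ii).** Write $\Psi_0=\Psi^+-\Psi^-$, where $\Psi^+=(\Omega,R(0)\Omega)$ and $\Psi^-=(0,R(0)\Omega)$. We have $\|\Psi^-\|^2=\varepsilon^2\bar p+O(\varepsilon^3)$, and the error in (C1) is $O(\varepsilon^2)$. Theorem 1(ii) and the bound $P=O(\varepsilon^2)$ follow at once.

Let $\tilde H=H-\rho\int V$. Since $DR+B=O(\varepsilon)$, the vector $\tilde H\Psi^+$ has an upper component $O(\varepsilon^{-1})$ and a lower component $O(1)$, in every norm $\|\cdot\|_n$. Applying $\tilde H$ once more gives $\|\tilde H^2\Psi^+\|=O(\varepsilon^{-2})$. Equation (A1) also gives $\|(\tilde H-\varepsilon^{-2}\bar\delta)\Psi^-\|=O(1)$.

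By the spectral theorem, $(1-\Pi)\Psi^+=O(\varepsilon^2)$ and $\Pi\Psi^-=O(\varepsilon^2)$. Hence
$$\Pi\Psi_0=\Psi^++O(\varepsilon^2),\qquad (1-\Pi)\Psi_0=-\Psi^-+O(\varepsilon^2).$$
The second relation proves Theorem 1(iii).

Finally, unitarity and (C1) give $\|F_t\|=1+O(\varepsilon^2)$. Thus $\|RF_t\|^2=\varepsilon^2p[u_t]+O(\varepsilon^3)$, and the first relation yields Eq. (8). ∎

## Appendix D: The spin-down branch

We now use the frame (A3). We keep track of the dependence on $\delta$, which is needed in Appendix E. Let $F_t$ be a state of the $b$ field with $i\dot F=H_0'F$ and finite moments of $N$. Let $\xi_t$ solve
$$i\dot\xi=h\xi+\lambda^2f\langle f,\xi\rangle/\delta,\qquad \xi\in H^\infty\text{ initially}.$$
The norm $\|\xi_t\|$ is constant, and Duhamel's formula gives $\|\xi_t\|_{H^2}\le C(1+\int dt/|\delta|)$. Put
$$G=F_t\otimes\xi_t,\qquad S=\varepsilon S_1+\varepsilon^2S_2,\qquad S_1=B_0^\dagger/\delta,\qquad S_2=(B_1^\dagger-\Phi S_1)/\delta .$$

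**Lemma 2.** *Wherever $|\delta|\ge\varepsilon$, we have $\|SG\|\le C\varepsilon/|\delta|$, and the residual of $(SG,G)$ has norm at most*
$$C\big(\varepsilon/\delta^2+\varepsilon^2\|\xi_t\|_{H^2}/|\delta|\big).\tag{D1}$$

*Proof.* The lower and upper components of the residual are
$$-\big[\varepsilon(B_0S_2+B_1S_1)+\varepsilon^2B_1S_2\big]G,$$
$$(i\partial_t-H_0')SG+\big[\varepsilon(\Phi S_2+QS_1)+\varepsilon^2QS_2\big]G .$$
The bracketed terms are bounded by $C\varepsilon/\delta^2$, using only moments of $N$. For the remaining term, note that
$$SG=\frac{\lambda}{\delta}\Big[\varepsilon\langle f,\xi\rangle+\varepsilon^2b^\dagger(v\xi)-\varepsilon^2\langle f,\xi\rangle\frac{\Phi}{\delta}\Big]F_t .$$
This gives the bound on $\|SG\|$. Since $i\dot F=H_0'F$, the operator $i\partial_t-H_0'$ acts only on the coefficients in the bracket and on $1/\delta$. Moving $h$ onto $f$ gives $\partial_t\langle f,\xi\rangle=O(1/|\delta|)$. Furthermore,
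$$(i\partial_t-h-v)(v\xi)=-[h,v]\xi-v^2\xi+\lambda^2vf\langle f,\xi\rangle/\delta .$$
These estimates, with $\varepsilon^2/|\delta|^3\le\varepsilon/\delta^2$, give (D1). ∎

**Proof of Theorem 2(i).** Let $t\le\varepsilon^{-1}$, and decompose
$$\Psi_0=\Psi^++(\varepsilon\lambda/\bar\delta)\,(0,\Omega\otimes v)+O(\varepsilon^2).$$
For the second term, use Lemma 2 with $u=\chi_t$, $F_t=\Omega$ and $\xi_0=v$. It gives
$$e^{-iHt}(0,\Omega\otimes v)=\big(0,\,[e^{-i(H_V+D)t}\Omega]\otimes\xi_t\big)+O(\varepsilon(1+t)).$$

For the first term, use Lemma 1. In its frame, $H_V$ alone has the generator $J$, and $J\Omega=O(\varepsilon)$. Hence $e^{i\vartheta}U[u_t]\Omega=e^{-iH_Vt}\Omega+O(\varepsilon t)$. By (B4), we may also replace $u_t$ by $\varphi_t$ in $f/\delta$.

Up to $O(\varepsilon^2(1+t))$, the spin-down component of $e^{-iHt}\Psi_0$ is therefore
$$\varepsilon\lambda\left\{\frac{[e^{-i(H_V+D)t}\Omega]\otimes\xi_t}{\bar\delta}-e^{-i\int_0^t\mathcal E}\,\frac{[e^{-iH_Vt}\Omega]\otimes v\varphi_t}{\delta[\varphi_t]}\right\}.$$
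Taking the squared norm gives
$$\rho P=p[\varphi_t]+\bar p-2\,{\rm Re}\,\big[Z(t)\Lambda(t)\big]+O(\varepsilon(1+t)).\tag{D2}$$
Here $Z=\lambda^2e^{i\int\mathcal E}\langle v\varphi_t,\xi_t\rangle/(\bar\delta\,\delta[\varphi_t])$ is bounded, and $Z=\bar p+O(t)$. The factor $\Lambda=\langle e^{-iH_Vt}\Omega,e^{-i(H_V+D)t}\Omega\rangle$ is the overlap of two coherent states. It satisfies
$$|\Lambda|=e^{-\rho d(t)^2/2},\qquad i\dot\Lambda=\rho\big(\langle\varphi_t,v\chi_t\rangle-\eta\big)\Lambda .$$

Since $\langle\varphi_t,v\chi_t\rangle=\bar\mu_1-it\bar\mu_2+O(t^2)$, we obtain
$$\Lambda=\exp\big[-i\rho\bar\delta t-\rho\bar\mu_2t^2/2+O(\rho t^3)\big].$$
For $t\le t_0$ with $t_0$ small, replacing $Z$ by $\bar p$ and dropping the cubic term costs at most $C(t+\rho t^3)e^{-\rho\bar\mu_2t^2/4}\le C\varepsilon$. For $t>t_0$, the Gaussian term of Eq. (7) is $O(\varepsilon)$, and $|Z\Lambda|\le Ce^{-\rho d^2/2}$. ∎

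## Appendix E: Resonant fields

We prove Theorem 3 by matching inner and outer solutions, as in Hagedorn's proof of the Landau–Zener formula [17]. We use the frame (A2) with $u=\varphi_t$ and $w=0$.

**Inner region.** Put $t=t_*+\varepsilon s$, with $|s|\le\ell$. In case (i) we take $t_*=0$ and $\alpha=0$, since $\partial_t\mu_1$ vanishes at $t=0$. In case (ii) we take $x=0$. The generator in the variable $s$ is
$$\begin{pmatrix}0&B_0^\dagger\\B_0&x+\alpha s+\Phi\end{pmatrix}+O(\varepsilon),$$
with $f$ frozen at $t_*$.

In the state $\Omega$, the operator $\Phi$ is a centered Gaussian variable $X$ of variance $\|f\|^2=\mu_2$. The leading generator is solved by $\big(y_\uparrow(\Phi)\Omega,\ y_\downarrow(\Phi)\Omega\otimes f/\|f\|\big)$, where
$$i\partial_sy=\begin{pmatrix}0&g_*\\g_*&x+\alpha s+X\end{pmatrix}y,\qquad g_*=\lambda\|f\|.\tag{E1}$$
All $X$ derivatives of $y$ are bounded for $|s|\le\ell$, so these states have finite norms $\|\cdot\|_n$. The inner error is therefore at most $C_\ell\,\varepsilon$. For $\alpha=0$, Rabi's formula gives Eq. (10).

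**Outer regions.** In case (ii), fix $t<t_{**}$. Up to that time, $|\delta|\ge{\rm const}\,|t'-t_*|$ at time $t'$ on both branches. The two branches have the same slope at $t_*$, because $[h+v,v]=[h,v]$. Consequently $\int\varepsilon\,\delta^{-2}dt'=O(1/\ell)$ over $|t'-t_*|\ge\varepsilon\ell$.

On the spin-up branch we use the trial state $(F,(\varepsilon R_1+\varepsilon^2R_2)F)$, with $F=e^{-i\int\mathcal E}\Omega$. The orders $\varepsilon^{-1}$ and $\varepsilon^0$ cancel in (C2). Every remaining term is bounded by $C\varepsilon/\delta^2$ or $C\varepsilon^2/|\delta|^3$.

Hence $(\Omega,0)$ is preserved in each outer region, up to a phase and an error $O(1/\ell)$. For fixed $t<t_*$ the error is $O(\varepsilon)$, so $P(t)\to0$.

**Matching.** Solve (E1) with $y(-\ell)=(1,0)$. With $s'=s+X/\alpha$, the solutions of (E1) behave at either infinity as constant multiples of
$$y_\uparrow\sim|s'|^{ig_*^2/\alpha},\qquad y_\downarrow\sim e^{-i\alpha s'^2/2}\,|s'|^{-ig_*^2/\alpha}.$$
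The survival probability is $e^{-2\pi g_*^2/|\alpha|}$ [18]. Thus, as $\ell\to\infty$,
$$y_\uparrow(\ell)=C_\uparrow+o(1),\qquad y_\downarrow(\ell)=C_\downarrow e^{i\vartheta_\ell}\,e^{-i\ell X-iX^2/2\alpha}+o(1).$$
Here $|C_\uparrow|^2=1-|C_\downarrow|^2=e^{-2\pi g_*^2/|\alpha|}$, and $\vartheta_\ell$ does not depend on $X$. By dominated convergence, these limits also hold in norm.

The spin-up part is $C_\uparrow\Omega$, and it stays up by the outer estimate. For the spin-down part, change to the frame $u=e^{-i(h+v)(t-t_*)}\varphi_{t_*}$. At $s=\ell$ we have $(\varphi-u)/\varepsilon\to i\ell f$. As $\varepsilon\to0$, the change of frame therefore acts as $e^{i\ell\Phi}$, up to a phase.

The resulting state is $C_\downarrow e^{-i\Phi^2/2\alpha}\Omega\otimes f/\|f\|$, which is independent of $\ell$ and has finite moments of $N$. Lemma 2 applies to it, with $\|\xi_t\|_{H^2}\le C\log(1/\varepsilon)$. It stays down up to an error $O(1/\ell+\varepsilon^2\log^2\varepsilon)$. Letting first $\varepsilon\to0$ and then $\ell\to\infty$ proves Eq. (11). ∎

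## Appendix F: The sum rule

In the interaction picture, the spin-down amplitude is
$$-i\int_0^te^{i(H_V+D)s}Be^{-iH_Vs}\Omega\,ds+\frac{it^3}{6}BB^\dagger B\,\Omega+O(t^4).$$
Taylor's formula applies because $H$ is a tame operator at fixed $\rho$. The integrand is $g_0+isg_1-s^2g_2/2+O(s^3)$, where
$$g_0=\lambda\sqrt\rho\;\Omega\otimes v,\qquad g_1=\lambda\sqrt\rho\,\big(D\Omega\otimes v+\Omega\otimes Kv\big),$$
$$g_2=\lambda\sqrt\rho\,\big((D^2+[H_V,D])\Omega\otimes v+2D\Omega\otimes Kv+\Omega\otimes[h,[h,v]]1\big).$$
These vectors are real. It follows that $P=\|g_0\|^2t^2(1-\omega_0^2t^2/12)+O(t^5)$, with
$$\omega_0^2=\frac{4\langle g_0,g_2\rangle-3\|g_1\|^2+4\|B^\dagger B\Omega\|^2}{\|g_0\|^2}.$$

In the state $\Omega$ we have $\langle D\rangle=\Delta$, $\langle D^2\rangle=\Delta^2+\rho\bar\mu_2$ and $\langle[H_V,D]\rangle=0$. We also have
$$\|B^\dagger B\Omega\|^2=\lambda^4(\rho^2\bar\mu_2^2+\rho\bar\mu_4),\qquad \langle v,[h,[h,v]]1\rangle=\|Kv\|^2+\langle v^2,KV\rangle .$$
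Substituting these gives Eq. (9). ∎

## References

[1] R. Schmidt, H. R. Sadeghpour, and E. Demler, Phys. Rev. Lett. **116**, 105302 (2016).

[2] A. A. T. Durst and M. T. Eiles, arXiv:2404.03980.

[3] A. Khaetskii, D. Loss, and L. Glazman, Phys. Rev. B **67**, 195329 (2003).

[4] M. Bortz and J. Stolze, Phys. Rev. B **76**, 014304 (2007).

[5] Y. Ashida, T. Shi, R. Schmidt, H. R. Sadeghpour, J. I. Cirac, and E. Demler, Phys. Rev. Lett. **123**, 183001 (2019); arXiv:1905.08523.

[6] Y. Ashida, T. Shi, R. Schmidt, H. R. Sadeghpour, J. I. Cirac, and E. Demler, Phys. Rev. A **100**, 043618 (2019).

[7] F. Carollo, arXiv:2305.15547.

[8] J. Lampart, P. Pickl, and S. Spruck, arXiv:2604.11976.

[9] O. Hryhorchak and V. Pastukhov, arXiv:2609.28180.

[10] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[11] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[12] J. Gea-Banacloche, Phys. Rev. Lett. **65**, 3385 (1990).

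[13] F. H. L. Koppens *et al.*, Phys. Rev. Lett. **99**, 106803 (2007).

[14] N. V. Prokof'ev and P. C. E. Stamp, Rep. Prog. Phys. **63**, 669 (2000).

[15] M. Goldberg and W. Schlag, Commun. Math. Phys. **251**, 157 (2004).

[16] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007), Chap. 4.

[17] G. A. Hagedorn, Commun. Math. Phys. **136**, 433 (1991).

[18] C. Zener, Proc. R. Soc. London A **137**, 696 (1932).
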